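\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tx}{\mathscr{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the improved homogenization rates for non-divergence form operators in i.i.d.\ environments}
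\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a shorter proof of a theorem of Guo, Sprekeler and Tran: in a balanced, uniformly elliptic, i.i.d.\ environment on $\Z^d$, the Dirichlet problem homogenizes at the rate $R^{-3/2}$ for $d=3$ and $R^{-2}\log R$ for $d\ge4$. We define the first- and second-order correctors as the zeroth and first moments of one Green function against the source. The second-order corrector is then centered by symmetry, and one resampling identity bounds both correctors.
\end{abstract}

\section{Introduction}

This paper concerns the speed at which a random non-divergence form difference equation on $\Z^d$, $d\ge3$, approaches its homogenized limit. The operators in question generate random walks in balanced environments.

For the Dirichlet problem in a ball of radius $R$, Guo and Tran \cite{GT-23} bounded the error by $O(R^{-1})$. Guo, Sprekeler and Tran \cite{GST-25} then found that, for i.i.d.\ coefficients and suitably extended boundary data, invariance of the law under $x\mapsto-x$ removes the term of order $R^{-1}$. Most of their proof is spent on second-order correctors whose source terms depend on the whole environment. We show that this nonlocality can be avoided.

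\subsection{Settings}

An environment $\omega$ assigns a positive definite diagonal matrix $\omega(x)$ to each $x\in\Z^d$. It is random, with law $\PP$ and expectation $\E$. Write $a(x)=\omega(x)/\tr\omega(x)$, with diagonal entries $a_i(x)$, and $\theta_x\omega=\omega(x+\cdot)$. For unit vectors $e\in\Z^d$, put $\nabla_ew(x)=w(x+e)-w(x)$, and set
\[
\nabla_i^2=\nabla_{e_i}+\nabla_{-e_i},\qquad
Lw(x)=\tfrac12\sum_{i=1}^da_i(x)\nabla_i^2w(x).
\]
We write $\nabla=(\nabla_e)_e$ and $\nabla^2=(\nabla_i^2)_i$. The continuous-time walk with generator $L$, started at $x$, is $(Y_s)$, with law $P^x_\omega$ and expectation $E^x_\omega$.

Let $\B_r(y)$ be the open Euclidean ball and $B_r(y)=\B_r(y)\cap\Z^d$; the center is omitted when it is $0$. For $B\subset\Z^d$, let $\partial B$ be the set of neighbors of $B$ outside $B$, and $\bar B=B\cup\partial B$. With $B_R^\circ=\{x\in\Z^d:|x|\le R-1\}$, we consider
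\begin{equation}\label{eq:dirichlet}
\begin{cases}
Lu(x)=R^{-2}f(\tfrac xR)\,\psi(\theta_x\omega)&x\in B_R^\circ,\\
u(x)=g(\tfrac xR)&x\in(\bar\B_R\cap\Z^d)\setminus B_R^\circ.
\end{cases}
\end{equation}
This is the problem of \cite{GST-25} after division by $\tr\omega(x)$. Its homogenized version is
\begin{equation}\label{eq:effective}
\bar L\bar u:=\tfrac12\tr(\bar aD^2\bar u)=\bar\psi f\ \text{ in }\B_1,\qquad \bar u=g\ \text{ on }\partial\B_1,
\end{equation}
where $\bar a=E_\Q[a(0)]$, $\bar\psi=E_\Q[\psi]$, and $\Q$ is the invariant measure recalled below.

\subsection{Main assumptions and some notations}

We always assume $d\ge3$, $R\ge2$, and:
\begin{enumerate}[({A}1)]
\item the matrices $\omega(x)$, $x\in\Z^d$, are i.i.d.;
\item $a(0)\ge2\kappa I$ almost surely, for a constant $\kappa>0$;
\item $\psi$ is a bounded measurable function of $\omega(0)$.
\end{enumerate}
Constants $c,C>0$, including those implied by $\lesssim$ and $\asymp$, depend only on $(d,\kappa)$ and may change between occurrences. A field $F$ is \emph{stationary} if $F(x;\omega)=F(0;\theta_x\omega)$.

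Let $\norm{\cdot}_q$ be the norm of $L^q(\PP)$. For a number $A\ge0$, we write
\[
X=O_*(A)\qquad\text{if}\qquad\norm{X}_q\le Cq^CA\quad\text{for all }q\ge1.
\]
Equivalently, $\E\exp(c|X/A|^c)\le C$. By the inequalities of H\"older and Minkowski, such bounds can be multiplied, and can be summed when their constants are uniform. We also put
\begin{gather*}
\cD^k(w;B)=\inf_{\deg P<k}\osc_B\,(w-P)\quad(k=1,2),\qquad
[w]_{\gamma;B}=\sup_{x\ne y\in B}\frac{|w(x)-w(y)|}{|x-y|^\gamma},\\
\norm{w}_{\gamma;B_s(y)}=\max_{B_s(y)}|w|+s^\gamma[w]_{\gamma;B_s(y)},
\end{gather*}
where $P$ ranges over polynomials.

\subsection{Earlier results in the literature}

We list the results that the proof uses. Lawler \cite{L-82} constructed the invariant probability measure $\Q$ of the environment seen from the walk. It satisfies
\begin{equation}\label{eq:Q}
E_\Q[LF(0)]=0\ \text{ for bounded stationary }F,\qquad\norm{\dd\Q/\dd\PP}_{d/(d-1)}\le C.
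\end{equation}
The discrete Alexandrov--Bakelman--Pucci and Krylov--Safonov estimates \cite{KT-90,KT-96} state that, for $s\ge1$, $B\subset B_s(y)$ and some $\gamma=\gamma(d,\kappa)\in(0,1)$,
\begin{align}
\max_B|w|-\max_{\partial B}|w|&\le Cs\Big(\sum_B|Lw|^d\Big)^{1/d}\le Cs^2\max_B|Lw|,\label{eq:ABP}\\
\norm{w}_{\gamma;B_s(y)}&\lesssim\max_{\bar B_{2s}(y)}|w|+s^2\max_{B_{2s}(y)}|Lw|.\label{eq:KS}
\end{align}
Let $\partial_yZ$ be the change in $Z(\omega)$ when $\omega(y)$ is replaced by an independent copy. For bounded $Z$ and $q\ge2$, the $L^q$ Efron--Stein inequality \cite[Theorem~2]{BBLM} gives
\begin{equation}\label{eq:ES}
\norm{Z-\E Z}_q\lesssim\sqrt q\,\Big\|\sum_y(\partial_yZ)^2\Big\|_{q/2}^{1/2}.
\end{equation}
(To allow infinitely many sites, condition on a finite box and pass to the limit.) In particular,
\begin{equation}\label{eq:ES*}
\partial_yZ=O_*(A_y)\ \text{ for all }y\quad\Longrightarrow\quad Z-\E Z=O_*\Big(\big(\textstyle\sum_yA_y^2\big)^{1/2}\Big).
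\end{equation}

From quantitative homogenization we take two results, both of which also underlie \cite{GST-25}. Part (i) below is the algebraic rate of \cite[Theorem~1.5]{GPT-19}, in the form of \cite[Proposition~C]{GT-22}; it goes back to \cite{AS-14}. Part (ii) is the large-scale regularity theorem of \cite[Section~2]{GT-23}, the discrete counterpart of \cite[Theorem~3.1]{AL-17}.

\begin{thmx}\label{thm:A}
Let $\ve\in(0,1)$, and let $\phi(x)$ be a measurable function of $\omega(x)$, the same for each $x$, with $|\phi|\le1$. There are $\alpha\in(0,\frac13)$, $\beta\in(0,1)$ and a random radius $\tx\ge2$ with $\E\exp(c\tx^{d-\ve})\le C$ such that the following hold almost surely. The exponents and constants depend only on $(d,\kappa,\ve)$.
\begin{enumerate}[(i)]
\item Let $r\ge\tx$ and $x\in B_{3r}$, and let $\tau$ be the exit time from $B_r(x)$. If $g$ is Lipschitz on $\partial\B_1$, with $\bar L$-harmonic extension $\bar g$, then
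\[
\Big|E^x_\omega\Big[g\Big(\frac{Y_\tau-x}{|Y_\tau-x|}\Big)\Big]-\bar g(0)\Big|\lesssim r^{-\beta}[g]_{1;\partial\B_1}.
\]
\item If $\tx\le r<s$ and $Lw=b\phi+F$ in $B_s$, where $b\in\R$, then for $k=1,2$,
\[
r^{-k}\cD^k(w;B_r)\lesssim s^{-k}\cD^k(w;B_s)+s^{2-k}\big(r^{-\alpha}|b|+\norm{F}_{\gamma;B_s}\big).
\]
\end{enumerate}
\end{thmx}

Write $\tx_y=\tx(\theta_y\omega)$. We take $\ve=\frac12$, except in the proof of Proposition~\ref{prop:max}, which uses a second value determined by $(d,\kappa)$.

\subsection{Main results}

Let $\nu(R)=R^{1/2}$ if $d=3$, and $\nu(R)=\log R$ if $d\ge4$.

\begin{theorem}\label{thm:main}
Assume {\rm(A1)--(A3)} and $d\ge3$. Suppose that $f\in C^3(\bar\B_1)$ and that the solution $\bar u$ of \eqref{eq:effective} is in $C^5(\bar\B_1)$. Extend $g$ by setting $g=\bar u$ on $\bar\B_1$. Then the solution of \eqref{eq:dirichlet} satisfies
\[
\max_{x\in B_R}|u(x)-\bar u(\tfrac xR)|\lesssim R^{-2}\nu(R)\big(\norm{\bar u}_{C^5}+\norm{\psi-\bar\psi}_\infty\norm{f}_{C^3}\big)\mathscr X,
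\]
where $\mathscr X\ge0$ does not depend on $f,g$, and $\E\exp(\mathscr X^c)\le C$ uniformly in $R$.
\end{theorem}

\begin{remark}
The hypotheses of \cite[Theorem~1]{GST-25} are $f\in C^{4,\sigma}$ and $g\in C^{6,\sigma}$ for some $\sigma\in(0,1)$. By Schauder theory they give $\bar u\in C^6(\bar\B_1)$, so Theorem~\ref{thm:main} applies. There the size of the data is written as $\norm{\bar u}_{C^6}$ alone. When $\bar\psi\ne0$, this form follows from $\norm{f}_{C^3}\lesssim\norm{\bar u}_{C^5}/|\bar\psi|$, with a constant depending on $\psi$. When $\bar\psi=0$, a term involving $f$ is necessary, because $g=0$ then gives $\bar u=0$ while in general $u\ne0$.
\end{remark}

Here is the idea. Let $G$ be the Green function of $R^{-2}-L$. For a centered source $\phi$, our correctors are
\begin{equation}\label{eq:correctors}
v(x)=\sum_yG(x,y)\phi(y),\qquad p_j(x)=\sum_yG(x,y)(y_j-x_j)\phi(y).
\end{equation}
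Reflection changes the sign of $p_j(0)$, so its mean is exactly zero. Moreover, $x_jv+p_j$ solves an equation with the \emph{local} source $x_j\phi$. Resampling one site therefore changes it by a multiple of $G$, as happens for $v$.

These two facts replace several parts of \cite{GST-25}: the whole-space correctors imported from \cite{GT-23}, the third-order tensor and its auxiliary Dirichlet problem, the comparison of localized and stationary second-order correctors, and the double convolutions produced by resampling a nonlocal source. All the pointwise corrector bounds we need are proved in Proposition~\ref{prop:pointwise}.

Section~\ref{sec:max} supplies a step that is not carried out in \cite{GST-25}. The two-scale expansion involves maxima of correctors over a ball, whereas the corrector bounds there are pointwise. A direct union bound would cost extra powers of $\log R$, and we avoid this loss.

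The use of reflection symmetry is due to \cite{GST-25}, as are the logarithmic bound on $\nabla^2p_j$ and the way we use $\Q$ to control a $\PP$-mean. Combining \eqref{eq:ES} with Green function bounds follows \cite{GNO-15,AL-17,GT-23}. The function $x_jv+p_j$ is a resolvent analogue of the corrected polynomials of periodic homogenization \cite{AL-89}. Lemma~\ref{lem:hit} is a probabilistic version of the barrier argument of \cite[Proposition~4.1]{AL-17} and \cite{GT-22}.

\section{Preliminaries}

Until the final proof, fix $\phi$ as in Theorem~\ref{thm:A} with $E_\Q[\phi(0)]=0$. Put
\[
\lambda=R^{-2},\qquad G(x,y)=\int_0^\infty e^{-\lambda s}P^x_\omega(Y_s=y)\,\dd s.
\]
If $F$ grows at most linearly, then $\sum_yG(\cdot,y)F(y)$ is the unique solution of $(\lambda-L)w=F$ with at most linear growth. The fields $v$ and $p=(p_1,\dots,p_d)$ in \eqref{eq:correctors} are stationary and bounded, with $|v|\le R^2$. They satisfy
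\begin{equation}\label{eq:local}
(\lambda-L)v=\phi,\qquad(\lambda-L)z_j=x_j\phi,\quad\text{where }z_j:=x_jv+p_j.
\end{equation}
They are centered in the following sense:
\begin{equation}\label{eq:means}
E_\Q[v(0)]=0,\qquad\E[p(0)]=0.
\end{equation}
The first identity follows from \eqref{eq:Q} and \eqref{eq:local}. For the second, the map $\omega\mapsto\omega(-\,\cdot)$ preserves $\PP$ and sends $G(0,y)\phi(y)$ to $G(0,-y)\phi(-y)$. Hence it sends $p(0)$ to $-p(0)$.

\subsection{The two-scale asymptotic expansion}

\begin{proposition}\label{prop:two-scale}
Let $h\in C^3(\bar\B_1)$. If $LW=h(\frac\cdot R)\phi$ in $B_R^\circ$ and $W=0$ on $\partial B_R^\circ$, then $\max|W|\lesssim\norm{h}_{C^3}\Lambda$, where
\[
\Lambda:=\max_{B_{2R}}\big(|v|+R^{-1}|p|\big)+\Big(R^{-d}\sum_{B_R^\circ}|\nabla p|^d\Big)^{1/d}.
\]
\end{proposition}

\begin{proof}
Assume $\norm{h}_{C^3}=1$, and put $h_R=h(\frac\cdot R)$ and $U=h_Rv+Dh_R\cdot p$. Fix $x\in B_R^\circ$, and let $P_x$ be the first-order Taylor polynomial of $h_R$ at $x$. The function $U_x=P_xv+Dh_R(x)\cdot p$ is a linear combination of $v,z_1,\dots,z_d$, and \eqref{eq:local} gives $(\lambda-L)U_x=P_x\phi$. Since $U_x(x)=U(x)$, we get
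\[
L(W+U)(x)=\lambda U(x)+\tfrac12\sum_ia_i(x)\sum_{e=\pm e_i}(U-U_x)(x+e).
\]
The inner sum equals
\[
\sum_{e=\pm e_i}\Big[(h_R-P_x)(x+e)\,v(x+e)+\nabla_eDh_R(x)\cdot\nabla_ep(x)\Big]+\nabla_i^2Dh_R(x)\cdot p(x).
\]
By Taylor's theorem,
\[
|L(W+U)(x)|\lesssim R^{-2}\Big(\max_{B_{2R}}\big(|v|+R^{-1}|p|\big)+|\nabla p(x)|\Big).
\]
Apply \eqref{eq:ABP} to $W+U$, and use $|U|\lesssim\Lambda$.
\end{proof}

\subsection{Bounds for the Green function}

Write $\Gamma_k(x)=(1+|x|)^{2-d-k}e^{-c|x|/R}$, where $c$ may decrease from line to line. Let $T_y$ be the hitting time of $y$, and set $H_y(x)=E^x_\omega[e^{-\lambda T_y}]$. Then $G(x,y)=H_y(x)G(y,y)$, and $H_y$ does not depend on $\omega(y)$.

With $|x|_*^2=\sum_ix_i^2/\bar a_i$, define the barrier
\[
\Phi(x)=|x|_*^{2-d}-|x|_*^{2-d-\beta/2}.
\]
Direct computation gives $\bar L\Phi\le-c|x|^{-d-\beta/2}$. Fix a constant $t_0\ge8$ such that $\Phi(x)\asymp|x|^{2-d}$ for $|x|\ge t_0/4$.

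\begin{definition}
A radius $t\ge t_0$ is \emph{admissible at $y$} if, whenever $|x-y|\ge t$, the exit time $\tau$ from $B_{|x-y|/2}(x)$ satisfies
\begin{equation}\label{eq:barrier}
E^x_\omega[\Phi(Y_\tau-y)]\le\Phi(x-y).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:hit}
After $\tx$ is replaced by $2\tx+C$, the radius $\tx_y$ is almost surely admissible at $y$. If $t$ is admissible at $y$, then
\[
H_y(x)\lesssim t^{d-2}\Gamma_0(x-y),\qquad G(y,y)\lesssim t^2.
\]
In particular, there is a constant $K\ge1$ such that $H_y\le\frac12$ outside $B_{Kt}(y)$.
\end{lemma}

\begin{proof}
We may take $y=0$.

\textbf{Step 1.} Let $r=|x|/2\ge\tx$, and put $g(\xi)=\Phi(x+r\xi)$ on $\partial\B_1$, so that $[g]_{1;\partial\B_1}\lesssim|x|^{2-d}$. Comparison with a multiple of $1-|\xi|^2$ gives $\bar g(0)\le\Phi(x)-c|x|^{2-d-\beta/2}$. Since $Y_\tau$ is within distance $1$ of $\partial\B_r(x)$, Theorem~\ref{thm:A}(i) yields
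\[
E^x_\omega[\Phi(Y_\tau)]\le\Phi(x)-c|x|^{2-d-\beta/2}+C|x|^{2-d-\beta}.
\]
This proves \eqref{eq:barrier} once $|x|$ also exceeds a constant.

\textbf{Step 2.} Let $t$ be admissible and $|x|\ge t$. Follow the walk from $\xi_0=x$, letting $\xi_{n+1}$ be its next exit point from $B_{|\xi_n|/2}(\xi_n)$. Stop at the first index $N$ with $|\xi_N|<t$. Since $|\xi_{n+1}|\ge|\xi_n|/4$, the sequence $\Phi(\xi_{n\wedge N})$ is a positive supermartingale, and $\Phi(\xi_N)\gtrsim t^{2-d}$ if $N<\infty$. The walk cannot visit $0$ before stage $N$ is reached. Hence
\begin{equation}\label{eq:hit}
P^x_\omega(T_0<\infty)\lesssim t^{d-2}(1+|x|)^{2-d},
\end{equation}
and this bound is trivial for $|x|<t$.

\textbf{Step 3.} The function $F(x')=\sum_i\cosh((x_i'-x_i)/R)$ satisfies $LF\le\lambda F$. Optional stopping gives $E^x_\omega[e^{-\lambda\tau}]\lesssim e^{-c|x|/R}$. The Markov property at $\tau$ and \eqref{eq:hit} now prove the bound on $H_0$ for $|x|\ge4$; for $|x|<4$, use $H_0\le1$. Finally, $|LG(\cdot,0)|\le1$ because $0\le\lambda G\le1$. So \eqref{eq:ABP} in $B_{Kt}$ gives $G(0,0)\le\frac12G(0,0)+Ct^2$.
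\end{proof}

\begin{lemma}\label{lem:green}
For $k=0,1,2$, we have $\nabla_x^kG(x,y)=O_*(\Gamma_k(x-y))$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:hit} covers the cases $k=0$ and $|x-y|<8$. Otherwise, let $s=|x-y|/4$ and $w=G(\cdot,y)$. Then $Lw=\lambda w$ in $B_{2s}(x)$, and
\[
M:=\max_{\bar B_{2s}(x)}w\lesssim\tx_y^d\,\Gamma_0(x-y).
\]
By \eqref{eq:KS}, $\norm{\lambda w}_{\gamma;B_s(x)}\lesssim\lambda(1+\lambda s^2)M$. Theorem~\ref{thm:A}(ii), with $b=0$ and $r=\tx_x$, gives
\[
|\nabla^kw(x)|\lesssim(\tx_x/s)^k(1+\lambda s^2)^2M
\]
if $\tx_x<s$. The same bound is trivial if $\tx_x\ge s$. The factor $(1+\lambda s^2)^2$ is absorbed by the exponential in $\Gamma_0$.
\end{proof}

\section{Bounding $v$ and $p_j$}

\begin{proposition}\label{prop:pointwise}
With $\nu=\nu(R)$, we have at every site
\[
v=O_*(\nu),\qquad\nabla v=O_*(1),\qquad p=O_*(R\nu),\qquad\nabla p=O_*(\nu).
\]
If $d=3$, then also $v(x)-v(0)=O_*(|x|^{1/2})$.
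\end{proposition}

\begin{proof}
By stationarity, it suffices to prove the four displayed bounds at $0$, and we have $\E\nabla v=0$ and $\E\nabla p=0$. We will use the elementary sums
\begin{equation}\label{eq:sums}
\sum_y\Gamma_0(y)^2\lesssim\nu^2,\qquad\sum_y\Gamma_1(y)^2\lesssim1,\qquad\sum_y\Gamma_2(y)\lesssim\log R.
\end{equation}

\textbf{Step 1.} Let $(w,m)$ be $(v,1)$ or $(z_j,x_j)$, so that $(\lambda-L)w=m\phi$. A prime will denote an object in the environment resampled at $y$. Subtracting the equations for $w$ and $w'$ gives
\[
(\lambda-L')\partial_yw=J_y\mathbf 1_{\{y\}},\qquad J_y=m(y)\partial_y\phi(y)+(L'-L)w(y).
\]
Therefore
\begin{equation}\label{eq:resample}
\partial_yw(x)=J_y\,G'(x,y),\qquad|J_y|\lesssim|m(y)|+|\nabla^2w(y)|.
\end{equation}
Lemma~\ref{lem:green} applies to $G'$, which has the same law as $G$.

\textbf{Step 2.} Since $|v|\le R^2$ and $|Lv|\le2$, estimate \eqref{eq:KS} gives $\norm{\lambda v}_{\gamma;B_R(y)}\lesssim1$. Apply Theorem~\ref{thm:A}(ii) to $Lv=-\phi+\lambda v$ in $B_R(y)$. We obtain
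\begin{equation}\label{eq:C11}
\cD^2(v;B_s(y))\lesssim s^2\qquad\text{for all }s\ge\tx_y,
\end{equation}
the case $s\ge R$ being trivial. Thus $\nabla^2v=O_*(1)$, and $J_y=O_*(1)$ when $w=v$. Now \eqref{eq:ES*}, \eqref{eq:sums} and \eqref{eq:resample} give $v(0)-\E v(0)=O_*(\nu)$ and $\nabla v(0)=O_*(1)$. For the mean, \eqref{eq:means} and \eqref{eq:Q} yield
\[
|\E v(0)|=\big|E_\Q[v(0)-\E v(0)]\big|\lesssim\norm{v(0)-\E v(0)}_d\lesssim\nu.
\]

\textbf{Step 3.} Expanding $L(x_jv)$ in \eqref{eq:local} shows that
\[
(\lambda-L)p_j=\tfrac12a_j(\nabla_{e_j}v-\nabla_{-e_j}v)=O_*(1).
\]
Hence $\nabla^2p_j=O_*(\log R)$, by Lemma~\ref{lem:green} and \eqref{eq:sums}. It follows that
\[
|\nabla^2z_j(y)|\lesssim|y||\nabla^2v(y)|+|\nabla v(y)|+|\nabla^2p_j(y)|=O_*(|y|+\log R).
\]
So \eqref{eq:resample}, with $w=z_j$, gives
\[
\partial_yz_j(0)=O_*(R\,\Gamma_0(y)),\qquad\partial_y\nabla z_j(0)=O_*\big(\Gamma_0(y)+\Gamma_1(y)\log R\big).
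\]
By \eqref{eq:ES*} and \eqref{eq:sums}, the deviations of $z_j(0)$ and $\nabla z_j(0)$ from their means are $O_*(R\nu)$ and $O_*(\nu)$, respectively. Finally,
\[
p_j(0)=z_j(0),\qquad\nabla_ep_j(0)=\nabla_ez_j(0)-(e\cdot e_j)v(e),
\]
and both left-hand sides have mean zero; for the first, this is \eqref{eq:means}. The bounds on $p$ and $\nabla p$ follow.

\textbf{Step 4.} Let $d=3$ and $x\ne0$. By \eqref{eq:resample},
\[
\partial_y\big(v(x)-v(0)\big)=
\begin{cases}
O_*\big((1+|y|)^{-1}+(1+|x-y|)^{-1}\big)&|y|\le2|x|,\\
O_*\big(|x|\,|y|^{-2}\big)&|y|>2|x|.
\end{cases}
\]
In the second case we summed the bound on $\nabla G'$ along a shortest lattice path from $0$ to $x$. The squares of these bounds sum to $O(|x|)$. Since $v(x)-v(0)$ has mean zero, \eqref{eq:ES*} concludes the proof.
\end{proof}

\section{Bounding the maxima}\label{sec:max}

For $p$, and for $v$ when $d=3$, Kolmogorov's chaining argument suffices.

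\begin{lemma}\label{lem:chain}
We have $\max_{B_{2R}}|p|=O_*(R\nu(R))$. If $d=3$, then $\max_{B_{2R}}|v|=O_*(R^{1/2})$.
\end{lemma}

\begin{proof}
Let $(F,A,\eta)$ be $(p,\nu(R),1)$ or $(v,1,\frac12)$, respectively. Proposition~\ref{prop:pointwise} gives $F(0)=O_*(AR^\eta)$ and $F(x)-F(x')=O_*(A|x-x'|^\eta)$. By stationarity, we may replace the ball by a cube $[0,2^n)^d$ with $2^n\asymp R$. Round the coordinates of $x$ down to multiples of $2^k$ to get $x^{(k)}$. Then
\[
F(x)-F(0)=\sum_{k=0}^{n-1}\big(F(x^{(k)})-F(x^{(k+1)})\big).
\]
As $x$ varies, the $k$th term ranges over at most $2^{(n-k)d}$ increments. For $q\ge4d$, it follows that
\[
\big\|\max_x|F(x)-F(0)|\big\|_q\lesssim q^CA\sum_{k<n}2^{(n-k)/4}\,2^{k\eta}\lesssim q^CAR^\eta.\qedhere
\]
\end{proof}

When $d\ge4$, we need a moment of order $\log R$ with no loss. To get it, we replace the radii $\tx_y$ by radii with a finite range of dependence.

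\begin{proposition}\label{prop:max}
If $d\ge4$, then $\max_{B_{2R}}|v|=O_*(\log R)$.
\end{proposition}

\begin{proof}
Since $|v|\le R^2$, we may assume that $R$ is large. Put $q=\log R$. For $q'\ge q$, stationarity gives
\begin{equation}\label{eq:union}
\big\|\max_{B_{2R}}|v|\big\|_{q'}\le(\#B_{2R})^{1/q'}\norm{v(0)}_{q'}\lesssim\norm{v(0)}_{q'}.
\end{equation}
Together with Proposition~\ref{prop:pointwise}, this handles all moments of order at least $q$. To handle the lower moments, it suffices to prove
\begin{equation}\label{eq:goal}
\norm{v(0)}_q\lesssim q.
\end{equation}

\textbf{Step 1.} We first replace $v(0)$ by an average. Take $\alpha$ and $\tx$ from Theorem~\ref{thm:A} with $\ve=\frac12$. Set $r=q^{1/(2-\alpha)}$, and let $Z$ be the average of $v$ over $B_r$. Put $M=\max_{B_R}|v|$ and $r'=\max(r,\tx)$. We have $\norm{\lambda v}_{\gamma;B_R}\lesssim M/R$, because distinct sites are at distance at least $1$. By the symmetry of $B_r$ and Theorem~\ref{thm:A}(ii) with $s=R$,
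\[
|v(0)-Z|\le\cD^2(v;B_r)\lesssim(r')^{2-\alpha}+(r')^2M/R.
\]
(This is trivial if $r'\ge R$.) Now $\norm{\tx^2}_{2q}\lesssim q$, and $\norm{M}_{2q}\lesssim q^C$ by \eqref{eq:union} and Proposition~\ref{prop:pointwise}. Hence $\norm{v(0)-Z}_q\lesssim q$. Also $|\E Z|=|\E v(0)|\lesssim q$. By \eqref{eq:ES}, claim \eqref{eq:goal} reduces to
\begin{equation}\label{eq:goal2}
\Big\|\sum_y(\partial_yZ)^2\Big\|_q\lesssim q.
\end{equation}

From now on, $\tx$ and admissibility refer to a value $\ve\in(0,1)$ so small that $(2d+\ve)/(d-2\ve)\le4/(2-\alpha)$, where $\alpha$ is the exponent just used. Put $\ell=q^{1/(d-2\ve)}$, so that
\begin{equation}\label{eq:scales}
\ell^{2d+\ve}\le r^4,\qquad\ell^{d-\ve}=q\,\ell^\ve,\qquad t_0\le\ell\le R.
\end{equation}

\textbf{Step 2.} Call $t$ \emph{good at $y$} if it is admissible at $y$ and $\cD^2(v;B_s(y))\le C_1s^2$ for all $s\ge t$. Here $C_1=C_1(d,\kappa)$ is large enough for \eqref{eq:C11} and for Step~3. In particular, $\tx_y$ is good at $y$. We claim that every good $t$ satisfies
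\begin{equation}\label{eq:sharp}
|\partial_yv(x)|\lesssim t^d\,\Gamma_0(x-y).
\end{equation}
By \eqref{eq:resample}, and because $H_y'=H_y$, we have $\partial_yv=\delta H_y$ with $\delta=\partial_yv(y)$. Let $B=B_{Kt}(y)$, and choose an affine $P$ with $|v-P|\lesssim t^2$ on $\bar B$. Then $|L'(v'-P)|\le2$, and $|v'-P|\le\frac12|\delta|+Ct^2$ on $\partial B$. So \eqref{eq:ABP} gives
\[
|\delta|\le|v'(y)-P(y)|+Ct^2\le\tfrac12|\delta|+Ct^2.
\]
Thus $|\delta|\lesssim t^2$, and Lemma~\ref{lem:hit} proves \eqref{eq:sharp}.

\textbf{Step 3.} Define
\[
t_y=\min\Big\{\ell,\ \E\big[\tx_y\,\big|\,\omega(x),\,x\in B_{2\ell}(y)\big]\Big\}.
\]
Jensen's inequality gives $\E\exp(ct_y^{d-\ve})\le C$. We claim that $t_y$ is good at $y$, almost surely on the event $\{\tx_y\le\ell\}$.

On that event $\ell$ is good. So we may assume $t_y<\ell$, and only the scales in $[t_y,\ell)$ need checking. A random variable is at most its mean with positive probability. Hence there is an environment $\omega^*$ that agrees with $\omega$ on $B_{2\ell}(y)$, has $\tx_y(\omega^*)\le t_y$, and satisfies the almost sure conclusions of Theorem~\ref{thm:A} and Lemma~\ref{lem:hit} at $y$.

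For $t_y\le|x-y|<\ell$, inequality \eqref{eq:barrier} involves only the environment in $B_{2\ell}(y)$, so it passes from $\omega^*$ to $\omega$. Likewise, the equation $Lv=-\phi+\lambda v$ in $B_\ell(y)$ is unchanged when $L$ and $\phi$ are computed from $\omega^*$. Theorem~\ref{thm:A}(ii) for $\omega^*$ and \eqref{eq:C11} therefore give, for $t_y\le s<\ell$,
\[
s^{-2}\cD^2(v;B_s(y))\lesssim\ell^{-2}\cD^2(v;B_\ell(y))+1+\norm{\lambda v}_{\gamma;B_R(y)}\lesssim1.
\]
This proves the claim.

\textbf{Step 4.} Put $\pi_y=(r+|y|)^{4-2d}e^{-c|y|/R}$. Since $d\ge4$, we have $\pi_y\le r^{-4}$ and $\sum_y\pi_y\lesssim q$. Average \eqref{eq:sharp} over $x\in B_r$, using $t=t_y$ if $\tx_y\le\ell$ and $t=\tx_y$ otherwise. This gives
\[
\sum_y(\partial_yZ)^2\lesssim S_1+S_2,\qquad S_1=\sum_y\pi_yt_y^{2d},\qquad S_2=\sum_y\pi_y\tx_y^{2d}\mathbf 1_{\{\tx_y>\ell\}}.
\]
By Cauchy--Schwarz and \eqref{eq:scales},
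\[
\norm{S_2}_q\lesssim q\,\norm{\tx^{2d}}_{2q}\,\PP(\tx>\ell)^{1/(2q)}\lesssim q^C\exp(-c\ell^\ve)\lesssim1.
\]

For $S_1$, split $\Z^d$ into the $n=\lceil4\ell\rceil^d$ cosets of $\lceil4\ell\rceil\Z^d$. Within each coset the $t_y$ are independent. Since $t_y\le\ell$, \eqref{eq:scales} gives
\[
n\pi_yt_y^{2d}\lesssim\ell^{2d+\ve}r^{-4}\,t_y^{d-\ve}\le t_y^{d-\ve}.
\]
The inequality $e^X\le1+Xe^X$ then shows that $\E\exp(c_1n\pi_yt_y^{2d})\le\exp(Cn\pi_y)$ for a small constant $c_1>0$. By H\"older's inequality over the $n$ cosets,
\[
\E e^{c_1S_1}\le\prod_y\big(\E\exp(c_1n\pi_yt_y^{2d})\big)^{1/n}\le e^{Cq}.
\]
As $S_1^q\le(q/c_1)^qe^{c_1S_1}$, we conclude that $\norm{S_1}_q\lesssim q$. This proves \eqref{eq:goal2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:pointwise}, Lemma~\ref{lem:chain} and Proposition~\ref{prop:max} show that the quantity $\Lambda$ in Proposition~\ref{prop:two-scale} is $O_*(\nu(R))$. For its gradient term, use Jensen's inequality for moments of order at least $d$.

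The error $w=u-\bar u(\frac\cdot R)$ vanishes outside $B_R^\circ$. In $B_R^\circ$, Taylor's theorem and \eqref{eq:effective} give
\[
R^2Lw(x)=f(\tfrac xR)\big(\psi(\theta_x\omega)-\bar\psi\big)-\tfrac12\sum_{k=1}^d\partial_{kk}\bar u(\tfrac xR)\big(a_k(x)-\bar a_k\big)+O\big(R^{-2}\norm{\bar u}_{C^4}\big).
\]
Each of the first $d+1$ terms has the form $h(\frac xR)\phi(x)$ treated in Proposition~\ref{prop:two-scale}. For the first, divide $\psi-\bar\psi$ by its supremum norm, or omit the term if that norm is zero. By \eqref{eq:ABP}, the remainder contributes $O(R^{-2}\norm{\bar u}_{C^4})$ to $\max|w|$. If $\Lambda_0,\dots,\Lambda_d$ are the corresponding values of $\Lambda$, linearity yields
\[
\max|w|\lesssim R^{-2}\big(\norm{\bar u}_{C^5}+\norm{\psi-\bar\psi}_\infty\norm{f}_{C^3}\big)\Big(1+\sum_{k=0}^d\Lambda_k\Big).
\]
The theorem follows with $\mathscr X=c\,(1+\sum_k\Lambda_k)/\nu(R)$.
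\end{proof}

\end{document}
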